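# The Best Convergence Order of Optimized Rational Bernstein–Bézier Triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quality metrics for curvilinear meshes of degree $p$ are designed to preserve the convergence order $p+1$ of straight-sided elements. In this paper, the order that can be reached by optimizing the control points and weights of a rational Bernstein–Bézier triangulation is determined up to an absolute additive constant. It is $2p+O(1)$. For every $p\ge2$ and every smooth function with nondegenerate Hessian, conforming shape regular meshes are constructed on which the ordinary nodal interpolant has order $2p$ in the maximum norm, and the Galerkin solution has order $2p-1$ in the energy norm. For a generic smooth function, whose Hessian may degenerate along curves, the order $2p-12$ is reached in the maximum norm. Conversely, for a generic smooth function no family of meshes has order greater than $2p+2$, however anisotropic, distorted or nonconforming its elements are.

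## 1 Introduction

The accuracy of a high-order finite element space depends on how its mesh is parameterized. Engvall and Evans [11] quantified this dependence for rational Bernstein–Bézier elements. They gave computable conditions under which elements of degree $p$ retain the order $p+1$, and they used these conditions to optimize meshes. They also asked whether their bounds can be sharpened when something is known about the problem to be solved.

Behind this lies the basic question of curvilinear mesh optimization: *how fast does the error decay on the best meshes for a given function?* We address it for rational triangles. The aims are (i) to construct meshes that converge much faster than the classical theory predicts, and (ii) to show that no mesh does substantially better.

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz polygon and let $u$ be smooth. We say that approximations with $N$ elements have *order* $m$ if their error is $O(N^{-m/2})$. Two conditions on $u$ will be used.

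- **Cond. (N).** $\det D^2u$ has no zero in $\overline\Omega$.
- **Cond. (G).** $\det D^2u$ and its gradient have no common zero in $\overline\Omega$.

The second holds on an open dense set of smooth functions. For the maximum norm we prove the following.

| Function | Result | Where |
|---|---|---|
| Cond. (N), $p\ge2$ | order $2p$ is attained | Theorem II |
| Cond. (G), $p\ge8$ | order $2p-12$ is attained | Theorem II |
| generic, $p\ge2$ | no order above $2p+2$ is attained | Theorems III, IV |

Under Cond. (N), for example, cubic elements have order six instead of four. The meshes are conforming, fit $\Omega$ exactly, and are shape regular in the sense of [11]. They depend on $u$, and they differ from a straight triangulation only by changes of size $O(h^2)$ in the control points and weights. The lower bound, in contrast, makes no assumption on the elements.

Section 2 fixes notation and Section 3 reviews earlier work. Section 4 constructs single patches having high contact with the graph of $u$. Section 5 joins them into conforming meshes. Section 6 proves the lower bound, and Section 7 lists what remains open.

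## 2 Notation and Preliminaries

### 2.1 Polynomials and Jets

Throughout, $p\ge2$, and $u\in C^\infty(\overline\Omega)$ is extended smoothly to $\mathbb R^2$. We write $\mathcal P_n$ for the polynomials of total degree at most $n$, with $\mathcal P_n=\{0\}$ for $n<0$. We write $\mathcal Q_n$ for those of degree at most $n$ in each of the two variables.

The Taylor polynomial of degree $k-1$ at the origin is denoted by $j_k$, and $\mathfrak m^k$ is the ideal of polynomials annihilated by $j_k$. Constants may depend on $p$, $u$, $\Omega$ and the shape regularity bound, but not on the mesh size.

### 2.2 Rational Bernstein–Bézier Meshes

A *mesh* of degree $p$ consists of a conforming straight triangulation $\mathcal T$ of $\Omega$ and a continuous map $(w,X):\overline\Omega\to\mathbb R\times\mathbb R^2$ that is polynomial of degree at most $p$ on each $T\in\mathcal T$. We require that $w>0$ and that $F=X/w$ is a bi-Lipschitz map of $\overline\Omega$ onto itself.

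The elements are the sets $F(T)$. The Bernstein coefficients of $w$ are the weights, and those of $(w,X)$ are the projective control points. The finite element space and its nodal interpolant are
$$
V=\{(Z/w)\circ F^{-1}: Z\in C^0(\overline\Omega),\ Z|_T\in\mathcal P_p\},\qquad 
\Pi u=\frac{I_p(w\cdot u\circ F)}{w}\circ F^{-1}.
$$
Here $I_n$ is Lagrange interpolation of degree $n$ at equispaced nodes. Triangles are closed, and $h_T$ is the diameter of $T$.

A *patch* is a vector $G=(w,X,Z)\in\mathcal P_p^4$. It describes an element together with a function on it. To measure its error, define on $\{w\ne0\}\subset\mathbb R^4$
$$
\rho(w,X,Z)=Z/w-u(X/w),\qquad \nu=\nabla\rho .
$$
Then $\rho(G)$ is the error of the patch, and $\nu(G)\cdot\delta$ is its first variation in the direction $\delta$.

### 2.3 Standard Results

**(T1)** [7] On an edge or a shape regular triangle $f$,
$$\sup_f|D^k(\varphi-I_n\varphi)|\le Ch_f^{n+1-k}\sup_f|D^{n+1}\varphi|,\qquad 0\le k\le n+1.$$
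Moreover, $I_n$ is bounded in $L^\infty(f)$ and in $W^{1,\infty}(f)$.

**(T2)** [2] Every triangulation of a polygon can be labelled so that newest vertex bisection gives uniformly shape regular conforming refinements. The number of triangles added is at most a constant times the total number of triangles marked.

**(T3)** [3, 10] Sets defined by first-order formulas in polynomial inequalities are semialgebraic. A semialgebraic family of nonempty sets has a semialgebraic selection. Semialgebraic images and closures do not increase dimension, and a set fibered with base of dimension $a$ and fibers of dimension $b$ has dimension $a+b$. A semialgebraic subset of $\mathbb R^D$ of dimension less than $D$ lies in a proper algebraic subset.

**(T4)** [6] If $|\tau^{(k)}|\ge\kappa>0$ on an interval, then the subset where $|\tau|\le\eta$ has measure at most $C_k(\eta/\kappa)^{1/k}$.

## 3 Literature Review

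### 3.1 Interpolation Theory and Mesh Optimization

Ciarlet and Raviart [8] gave conditions under which curved elements have order $p+1$. Lenoir [18] constructed such elements face by face, and Engvall and Evans [11] treated rational elements.

For straight triangles, Mirebeau [19] determined the asymptotic error on optimal anisotropic meshes, under a restriction on the diameters. Unless $D^{p+1}u$ is degenerate, anisotropy improves the constant and the order remains $p+1$.

Adapting the curvature of interior elements to a solution has been explored computationally by Sanjaya and Fidkowski [21], Zhang [22] and Bawin [1]. The problem of finding the quadratic curved mesh with least interpolation error is posed explicitly in [22].

### 3.2 Geometric Interpolation

That a free parameterization can raise the order is well known for curves. De Boor, Höllig and Sabin [4] obtained order six with planar cubics. Höllig and Koch [14] conjectured order $2p$ for planar curves of degree $p$; see Brysiewicz [5] and Kozak [17] for results in general degree. The same order is observed in the optimization of boundary meshes [9].

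For surfaces, Mørken [20] showed that a single quadratic patch attains order four near a point of nonzero Gaussian curvature; see also [15]. This is the closest earlier result. We know of no published determination of the best order in general degree, either for one patch or for a conforming mesh.

### 3.3 Borrowed Ideas

Approximating a conic by making the residual of its equation a monomial is the method of [16]. Our substitute for surfaces uses the classical matrix form of continued fractions. The induction over lines in Theorem 4.3 is an instance of Hirschowitz's Horace method [13]. Theorem 6.1 was suggested by the inequality between colength and log canonical threshold in [12], although its proof is independent and uses the classical transvectant.

## 4 Osculating Rational Bernstein–Bézier Patches

High contact at a point will not be enough for our purposes. The patch must also be flexible enough to be matched to its neighbors. The following definition asks for both.

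**Definition.** Let $m\ge4$. A patch $G=(w,X,Z)$ in the variable $\xi\in\mathbb R^2$ is a *regular osculant of order $m$* for $u$ at $x_0$ if:

- **(O1)** $w(0)\neq0$, and $F=X/w$ has $F(0)=x_0$ and $DF(0)$ invertible;
- **(O2)** $j_m\rho(G)=0$;
- **(O3)** the map $\delta\mapsto j_{m-2}(\nu(G)\cdot\delta)$ takes $\mathcal P_{p-2}^4$ onto $\mathcal P_{m-3}$, and the map $\delta\mapsto j_{m-4}(\nu(G)\cdot\delta)$ takes $\mathcal P_{p-3}^4$ onto $\mathcal P_{m-5}$.

It is *normalized* if $w(0)=1$, $\nabla w(0)=0$ and $DF(0)=I$.

A regular osculant of order $m$ is also one of every order between $4$ and $m$. Existence is unaffected by an affine change of $x$, by adding an affine function to $u$, and by multiplying $u$ by a nonzero constant. Indeed, each of these acts on $G$ by an invertible constant matrix and multiplies $\rho(G)$ by a nonzero constant. We refer to this as *affine invariance*.

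### 4.1 Stability

**Theorem 4.1.** *Let $u_t(x)$ be smooth in $(t,x)$, and let $u_0$ have a regular osculant of order $m$ at $x_0$. Then, for $(t,x)$ near $(0,x_0)$, the function $u_t$ has a normalized regular osculant of order $m$ at $x$ that depends smoothly on $(t,x)$.*

*Proof.* We first normalize the given osculant $G$. Let $\psi(\xi)=DF(0)^{-1}\xi/\ell(\xi)$, where $\ell$ is affine and $\ell(0)=1$. Replace $G$ by the patch $\ell^p\,(G\circ\psi)/w(0)$, and choose $\nabla\ell$ so that the new weight function has zero gradient at the origin.

This replaces $\rho(G)$ by $\rho(G)\circ\psi$, and $\nu(G)$ by a nonvanishing scalar function times $\nu(G)\circ\psi$. Since $\delta\mapsto\ell^n(\delta\circ\psi)$ is a bijection of $\mathcal P_n$, conditions (O1)–(O3) are preserved.

Now consider the patches
$$
\big(1,\ x+\xi,\ u_t(x)+\nabla u_t(x)\cdot\xi\big)+H,\qquad H\in(\mathfrak m^2\cap\mathcal P_p)^4 .
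$$
The normalized osculant has this form with $(t,x)=(0,x_0)$. For each such patch, the jet $j_m$ of its error with respect to $u_t$ lies in $\mathfrak m^2\cap\mathcal P_{m-1}$.

At the osculant, the derivative of this jet with respect to $H$ is onto that space. To see this, multiply the first statement in (O3) by the quadratic monomials. The implicit function theorem gives a smooth solution $H(t,x)$ of (O2), and (O3) persists because surjectivity is an open condition. ∎

### 4.2 Products of Linear Matrices

For linear forms $a_i,b_i$ in $\xi$, put
$$
M_i=\begin{pmatrix}1&a_i\\ b_i&0\end{pmatrix},\qquad M=M_1M_2\cdots M_q .
$$
The entries of $M$ have degree at most $q$, while
$$
\det M=\prod_{i=1}^q(-a_ib_i)\in\mathfrak m^{2q}. \tag{4.1}
$$
This identity is the source of the doubled order. The lowest-order terms of $M_{11}$, $M_{12}$ and $M_{21}$ are $1$, $a_q$ and $b_1$. For $q\ge2$, that of $M_{22}$ is $a_qb_1$. For example, when $q=3$,
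$$
M=\begin{pmatrix}1+a_1b_2+a_2b_3& a_3(1+a_1b_2)\\ b_1(1+a_2b_3)& a_3b_1\end{pmatrix}.
$$
Write $J_n(M)=\sum_{k,l}\mathcal P_nM_{kl}$.

**Theorem 4.2.** *Let $a_1,b_1,\dots,a_q,b_q$ be pairwise linearly independent complex linear forms. Then, with complex coefficients,*
$$
J_n(M)+\mathfrak m^{2n+2}=\mathbb C[\xi],\qquad 0\le n\le q-1 .
$$

*Proof.* We use induction on $n$. For $n=0$ the claim holds because $1,a_q,b_1$ span $\mathcal P_1$.

Let $n\ge1$. The adjugate of $M_i$ has entries in $\mathcal P_1$, and
$$
\operatorname{adj}(M_1)M=-a_1b_1\,M_2\cdots M_q,\qquad M\operatorname{adj}(M_q)=-a_qb_q\,M_1\cdots M_{q-1}.
$$
Apply the induction hypothesis to the two shorter products. It follows that $J_n(M)+\mathfrak m^{2n+2}$ contains the ideal $(a_1b_1,a_qb_q)$.

The two generators are coprime binary quadratic forms. Hence this ideal contains $\mathfrak m^3$, and its quotient has dimension four. Pairwise independence shows that $a_qb_1$ is not a linear combination of the generators, so $1,a_q,b_1,a_qb_1$ is a basis of the quotient. These are the lowest-order terms of the four entries of $M$, which therefore span the quotient. ∎

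Where the Hessian degenerates we shall need a symmetric product. It has only three different entries, and a power of a linear form takes the place of the fourth.

**Theorem 4.3.** *Let $a_1,\dots,a_q,c$ be pairwise linearly independent real linear forms, and let $b_i=a_{q+1-i}$. Then $M$ is symmetric and*
$$
J_q(M)+c^{q+1}\mathcal P_{q-1}=\mathcal P_{2q}.
$$

*Proof.* Symmetry follows from $M_i^T=M_{q+1-i}$. Homogenize by replacing the entry $1$ of each $M_i$ by a new variable $z$.

Let $B_i=M_i\cdots M_q$, which has degree $d_i=q+1-i$. Let $\mathcal I_i$ be the ideal generated by $c^{q+1}$ and the entries of $B_i$. We show by descending induction that $\mathcal I_i$ contains all forms of degree $2d_i$. This is clear for the identity matrix $B_{q+1}$, and the case $i=1$ is the theorem.

The second row of $B_i$ is $b_i$ times the first row of $B_{i+1}$. Also, multiplication by $\operatorname{adj}(M_i)$ shows that $a_ib_i\mathcal I_{i+1}\subset\mathcal I_i$. It therefore suffices to prove two statements.

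1. On the line $b_i=0$, the entries of $B_i$ and $c^{q+1}$ generate all forms of degree $2d_i$.
2. On the line $a_i=0$, the first row of $B_{i+1}$ and $c^{q+1}$ generate all forms of degree $2d_i-1$.

Indeed, modulo $\mathcal I_i$, the first reduces any form of degree $2d_i$ to a multiple of $b_i$. The second reduces it further to $a_ib_i$ times a form of degree $2d_{i+1}$.

On either line use the coordinates $z$ and $s=c$. Let $g$ be the greatest common divisor of the matrix entries in question. At $s=0$, the upper left entry of any product of the $M_j$ is a power of $z$, so $s\nmid g$. Consequently, a right factor $B'$ whose determinant is a nonzero multiple of a power of $s$ has no effect on $g$. Below, $B'$ always denotes such a factor.

Recall that two coprime binary forms of degrees $\alpha,\beta$ generate all forms of degree at least $\alpha+\beta-1$. Apply this to two generic linear combinations of the entries, divided by $g$. We find that the entries generate all multiples of $g$ of degree at least $2d_i-1$. If $g$ is constant we are done. Otherwise apply the same fact to $g$ and $s^{q+1}$. It then suffices that $\deg g+q$ does not exceed the required degree.

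*Statement 1.* If $2i>q+1$, then $B_i=M_iB'$. The entries $z$ and $a_i$ of $M_i$ are coprime, so $g$ is constant. If $2i\le q+1$, then $B_i=(M_i\cdots M_{q+1-i})B'$. Thus $\deg g\le q+2-2i$, and $\deg g+q\le2d_i$.

*Statement 2.* If $2i\ge q+1$, then $\det B_{i+1}$ is a nonzero multiple of a power of $s$, so $g$ is constant. If $2i\le q$, then $B_{i+1}=HM_i^TB'$ with $H=M_{i+1}\cdots M_{q-i}$. On $a_i=0$ its first row is $H_{11}\,(z,b_i)B'$. Thus $g=H_{11}$, and $\deg g+q=2q-2i\le 2d_i-1$. ∎

### 4.3 Existence of Regular Osculants

> **Theorem I.** *(a) If $\det D^2u(x_0)\ne0$ and $p\ge2$, then $u$ has a regular osculant of order $2p$ at $x_0$.*
>
> *(b) If $\det D^2u(x_0)=0$, $\nabla\det D^2u(x_0)\neq0$ and $p\ge8$, then $u$ has a regular osculant of order $2p-12$ at $x_0$.*

*Proof of (a).* By affine invariance, let $x_0=0$ and $u=Q+O(|x|^3)$, where $Q=x_1x_2$ or $Q=x_1^2+x_2^2$. The family $u_t(x)=t^{-2}u(tx)$ extends smoothly to $u_0=Q$. By Theorem 4.1 and affine invariance, it suffices to treat $u=Q$. Take $q=p$ in §4.2.

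If $Q=x_1x_2$, choose pairwise independent real forms with $a_p=\xi_1$ and $b_1=\xi_2$. Define $G$ by
$$
M=\begin{pmatrix}w&X_1\\X_2&Z\end{pmatrix}.
$$

If $Q=x_1^2+x_2^2$, choose $a_k=\xi_1+\mathrm i(k/p)\xi_2$ and $b_k=\overline{a_{p+1-k}}$. These forms are pairwise independent, and $M_k^*=M_{p+1-k}$. Hence $M$ is Hermitian, and a real patch $G$ is defined by
$$
M=\begin{pmatrix}w&X_1+\mathrm iX_2\\X_1-\mathrm iX_2&Z\end{pmatrix}.
$$

In both cases (O1) holds, and
$$\rho(G)=\frac{wZ-Q(X)}{w^2}=\frac{\det M}{w^2}.$$
So (4.1) gives (O2). For a variation $\delta=(\delta w,\delta X,\delta Z)$,
$$
w^2\,\nu(G)\cdot\delta=Z\,\delta w-\nabla Q(X)\cdot\delta X+w\,\delta Z+O(|\xi|^{2p}).
$$
As $\delta$ ranges over the complexification of $\mathcal P_n^4$, the polynomial on the right ranges over $J_n(M)$. Apply Theorem 4.2 with $n=p-2$ and $n=p-3$, and take real parts. This gives (O3), whose second statement is vacuous for $p=2$. ∎

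*Proof of (b).* The Hessian at $x_0$ has rank one, since otherwise its determinant would vanish to second order. By affine invariance, let $x_0=0$ and
$$u=x_2^2+K(x)+O(|x|^4)$$
with a cubic form $K$. Put $c=\frac12\partial_1^2K$. Then $\det D^2u=4c+O(|x|^2)$, so the linear form $c$ is nonzero.

Rescale to
$$
u_t(x)=t^{-6}u(t^3x)=P_t(x)+t^6R(t,x),\qquad P_t=x_2^2+t^3K,
$$
where $R$ is smooth. Let $\rho_t$ and $\nu_t$ be the functions of §2.2 for $u_t$. It suffices to find a regular osculant for one $t\ne0$.

Given polynomials $g=(w,U_1,U_2,W)$ with $w(0)\ne0$, put $\Delta=(tU_1,t^2U_2)/w$ and
$$
\mathcal A_tg=\Big(w,\ \ w\,(\xi+\Delta),\ \ w\big(P_t(\xi)+\nabla P_t(\xi)\cdot\Delta\big)+t^4W\Big).
$$
The map $\mathcal A_t$ is linear in $g$ and raises degrees by at most three. Expanding $P_t(\xi+\Delta)$ gives
$$
w^2\rho_t(\mathcal A_tg)=t^4(wW-U_2^2)-t^5c\,U_1^2+t^6S(t,g,\xi), \tag{4.2}
$$
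with $S$ smooth.

Let $q=p-6$ and $m=2q$. Take $M$ from Theorem 4.3 for the form $c$. For $\gamma\in\mathcal P_{q+1}^4$, set
$$
g=\big(M_{11}+t\gamma_0,\ \ c^q+\gamma_1,\ \ M_{12}+t\gamma_2,\ \ M_{22}+t\gamma_3\big),
$$
$$
\Phi(t,\gamma)=t^{-5}j_m\big(w^2\rho_t(\mathcal A_tg)\big).
$$
By (4.1), $j_m\det M=0$. So (4.2) shows that $\Phi$ extends smoothly to $t=0$, with
$$
\Phi(0,\gamma)=j_m\big(M_{22}\gamma_0-2M_{12}\gamma_2+M_{11}\gamma_3-c\,(c^q+\gamma_1)^2\big).
$$
Thus $\Phi(0,0)=0$. By Theorem 4.3, $\partial_\gamma\Phi(0,0)$ takes $\mathcal P_q^4$ onto $\mathcal P_{m-1}$.

Restrict $\Phi$ for the moment to those $\gamma\in\mathcal P_{q+1}^4$ with $\gamma(0)=0$. Its values then lie in $\mathfrak m\cap\mathcal P_{m-1}$. Multiplying variations by $\xi_1$ and $\xi_2$ shows that its derivative is onto that space. The implicit function theorem gives $\gamma(t)\to0$ with $\Phi(t,\gamma(t))=0$.

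The corresponding patch $G=\mathcal A_tg$ has degree at most $q+4\le p$. For small $t\neq0$ it satisfies (O2). It satisfies (O1) because $w(0)=1$, $F(0)=0$ and $DF(0)=I+O(t)$.

Finally, $\partial_\gamma\Phi(t,\gamma(t))$ still takes $\mathcal P_q^4$ onto $\mathcal P_{m-1}$ for small $t$. By (O2), its values have the form $t^{-5}j_m(w^2\nu_t(G)\cdot\delta)$ with $\delta\in\mathcal P_{q+3}^4=\mathcal P_{p-3}^4$. This implies both statements in (O3). ∎

## 5 Superconvergent Families of Rational Bernstein–Bézier Meshes

Osculants at neighboring points do not agree along a common edge. We now correct them, first on edges and then on triangles. The correction needs to cancel the error only through degree $m-2$. The last power of $h$ comes from the smooth dependence of the osculant on its base point.

### 5.1 Estimates on a Face

Let $f$ be an edge or a shape regular triangle, of dimension $j$ and diameter $h_f\le1$. For a polynomial $P$ on $f$, put
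$$\|P\|_f=\max_k\sup_f|D^kP|,$$
with derivatives taken along $f$ and without any scaling. For bounded degree, this norm is uniformly equivalent to $\max_k|D^kP(x)|$ at any $x\in f$. By (T1),
$$
\|I_n\varphi\|_f\le C\Big(\max_{k\le n}|D^k\varphi(x)|+h_f\sup_f|D^{n+1}\varphi|\Big). \tag{5.1}
$$

Let $\lambda_0,\dots,\lambda_j$ be the barycentric coordinates of $f$, and define the bubble $\beta_f=\prod_i(h_f\lambda_i)$. Each factor is $O(h_f)$ on $f$, and its gradient has length between $1$ and $C$. So the derivatives of $\beta_f$ of order at most $j$ are $O(h_f)$, and those of order $j+1$ are bounded.

By compactness, $\|P_1\|_f\|P_2\|_f\le C\|P_1P_2\|_f$ for polynomials of bounded degree. In particular,
$$
\|P\|_f\le C\|\beta_fP\|_f. \tag{5.2}
$$

Now let $g$ be continuous on $\partial T$ and of degree at most $p$ on each edge. Then $g$ has an extension $\mathcal Eg\in\mathcal P_p$ with
$$
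\|\mathcal Eg\|_T\le C\Big(\max_{\text{edges }e}\|g\|_e+h_T^{-1}\max_{\text{vertices }v}|g(v)|\Big). \tag{5.3}
$$
To construct it, write $g-I_1g=h_e^2\lambda_0\lambda_1\,r(h_e\lambda_0)$ on an edge $e$. By (5.2), the coefficients of $r$ are bounded by $C\|g\|_e$. The same formula defines a polynomial on $T$ that vanishes on the other two edges. Add these three polynomials to $I_1g$.

### 5.2 Joining the Patches

**Theorem 5.1.** *Let $G_x$ be normalized regular osculants of order $m$ for $u$ at $x$, depending smoothly on $x$ near a compact convex set $\omega$. Let $\mathcal T'$ be a conforming, shape regular collection of sufficiently small triangles in $\omega$. Then there is a continuous map $G$ on their union, lying in $\mathcal P_p^4$ on each triangle, such that $G(v)=(1,v,u(v))$ at every vertex and*
$$
\|G\|_T\le C,\qquad \sup_T|\rho(G)|+h_T\sup_T|D(\rho(G))|\le Ch_T^m,\qquad T\in\mathcal T'.
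$$

*Proof.* Put $\hat G_x(y)=G_x(y-x)$. For points $x,x'$ and a vertex $v$ of a face $f$, smoothness and normalization give
$$
\|\hat G_x-\hat G_{x'}\|_f\le Ch_f,\qquad |\hat G_x(v)-(1,v,u(v))|\le Ch_f^2. \tag{5.4}
$$
We shall define $G$ on all edges, and then on all triangles, so that
$$
\|G-\hat G_x\|_f\le Ch_f\quad(x\in f),\qquad I_{m-2}\,\rho(G)=0\ \text{ on }f. \tag{5.5}
$$
Since $\rho(\hat G_x)$ vanishes to order $m$ at $x$, the first condition alone implies
$$
\sup_f|D^k(\rho(G))|\le Ch_f,\qquad k\le m-1. \tag{5.6}
$$
The theorem follows from (5.5), from (5.6) with $k=m-1$, and from (T1) with $n=m-2$.

*A first extension.* Let $f$ have dimension $j\in\{1,2\}$, and suppose that $G$ has been defined on $\partial f$. Fix $x\in f$ and write $h=h_f$. There is a patch $G^0$ on $f$ with the given boundary values and $\|G^0-\hat G_x\|_f\le Ch$. For an edge, add to $\hat G_x$ the linear interpolant of $G-\hat G_x$ and use (5.4). For a triangle, add $\mathcal E(G-\hat G_x)$ and use (5.3)–(5.5).

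*The equation.* We seek $G=G^0+\beta_f\delta$ with $\delta\in\mathcal P_{p-j-1}^4$ on $f$. The polynomial $I_{m-2}\rho(G)$ vanishes on $\partial f$. Hence
$$
I_{m-2}\,\rho(G^0+\beta_f\delta)=\beta_f\Psi(\delta),\qquad\Psi(\delta)\in\mathcal P_{m-j-3}.
$$
If $m-j-3<0$, take $\delta=0$. Otherwise we must solve $\Psi(\delta)=0$ with $\|\delta\|_f\le Ch$. By (5.1), (5.2) and (5.6), we have $\|\Psi(0)\|_f\le C_0h$.

*Its linearization.* For $\eta\in\mathcal P_{p-j-1}^4$, let $L\eta$ be the Taylor polynomial of degree $m-j-3$ at $x$ of $\nu(\hat G_x)\cdot\eta$, taken along $f$. For $j=2$, the map $L$ is onto by the second statement in (O3). For $j=1$, extend the target polynomial constantly in the normal direction, apply the first statement in (O3), and restrict to $f$. In both cases, compactness of $\omega$ gives a right inverse $L^+$ that is bounded independently of $f$.

Since $I_{m-2}$ reproduces $\beta_fL\eta$,
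$$
\beta_f\big(\Psi'(\delta)\eta-L\eta\big)=I_{m-2}(\beta_f\chi),\qquad\chi=\nu(G^0+\beta_f\delta)\cdot\eta-L\eta .
$$
Let $\|\eta\|_f=1$ and let $\|\delta\|_f$ be small. The derivatives of $\chi$ through order $m-1$ are bounded on $f$. At $x$, those of order at most $m-j-3$ are $O(h+\|\delta\|_f)$.

Expand a derivative of $\beta_f\chi$ of order at most $m-2$ by the product rule. In every term, either at most $j$ derivatives fall on $\beta_f$, or at most $m-j-3$ fall on $\chi$. Each term is therefore $O(h+\|\delta\|_f)$ at $x$. Now (5.1) and (5.2) yield
$$
\|\Psi'(\delta)-L\|\le C(h+\|\delta\|_f).
$$

For small $h$, the map $\zeta\mapsto\zeta-\Psi(L^+\zeta)$ is thus a contraction of the ball $\|\zeta\|_f\le2C_0h$ into itself. Its fixed point gives the required $\delta=L^+\zeta$. The correction leaves the values on $\partial f$ unchanged, so $G$ is continuous. ∎

### 5.3 Global Error Bounds

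The osculants of Section 4 form smooth families only locally, and they take no account of $\partial\Omega$. Both difficulties are removed by refining along a fixed set of segments. In two dimensions this multiplies the number of elements only by a constant.

> **Theorem II.** *Let $m=2p$ if $u$ satisfies Cond. (N), or let $m=2p-12$ if $u$ satisfies Cond. (G) and $p\ge8$. For every sufficiently small $h$, there is a mesh of degree $p$ with at most $Ch^{-2}$ elements such that*
> $$\|u-\Pi u\|_{L^\infty(\Omega)}+h\,\|\nabla(u-\Pi u)\|_{L^\infty(\Omega)}\le Ch^m .$$
> *Its straight triangulation is uniformly shape regular, with $h_T\le h$. The map $(w,X)$ equals $(1,\mathrm{id})$ at the vertices and on $\partial\Omega$, and its derivatives on each triangle are uniformly bounded.*

*Proof.* By Theorems I and 4.1, every point of $\overline\Omega$ has a neighborhood carrying a smooth family of normalized regular osculants of order $m$. Fix a triangulation $\mathcal T_0$ so fine that each of its triangles lies in such a neighborhood. Let $\Sigma\supset\partial\Omega$ be the union of its edges.

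*The triangulation.* Apply (T2) to $\mathcal T_0$. Mark a triangle whenever $h_T>h$, and also whenever it meets $\Sigma$ and $h_T>h^2$. Triangles of generation $k$ have diameter comparable to $2^{-k/2}$. There are $O(2^k)$ of them, and $O(2^{k/2})$ of them meet $\Sigma$. Summing two geometric series shows that $O(h^{-2})$ triangles are marked. So the final triangulation has $O(h^{-2})$ triangles.

*The mesh.* Call a triangle *good* if it does not meet $\Sigma$. Apply Theorem 5.1 to the good triangles in each triangle of $\mathcal T_0$; these groups are disjoint. On every edge that belongs to no good triangle, put $(w,X)=(1,\mathrm{id})$. This includes all boundary edges. On every remaining triangle, extend $(w,X)-(1,\mathrm{id})$ from the boundary by $\mathcal E$.

The difference $(w,X)-(1,\mathrm{id})$ vanishes at all vertices. By Theorem 5.1 and (5.3), it has bounded derivatives on each triangle. By (T1) with $n=1$,
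$$
|w-1|+|F-\mathrm{id}|\le Ch_T^2,\qquad |DF-I|\le Ch_T\qquad\text{on }T. \tag{5.7}
$$
Extend $F$ by the identity outside $\Omega$. For small $h$, the map $F-\mathrm{id}$ has Lipschitz constant at most $1/2$ on $\mathbb R^2$. Hence $F$ is a bi-Lipschitz map of the plane onto itself. It fixes the complement of $\Omega$, so it maps $\overline\Omega$ onto itself.

*The error.* Let $\phi=w\cdot u\circ F$. By (5.7), it suffices to estimate $\phi-I_p\phi$.

On a good triangle, $\phi=Z-w\rho(G)$ with $Z\in\mathcal P_p$. Theorem 5.1 and the boundedness of $I_p$ give an error $O(h^m)$ with gradient $O(h^{m-1})$.

On any other triangle, $h_T\le h^2$ and $D^{p+1}\phi$ is bounded. So (T1) gives an error $O(h^{2p+2})$ with gradient $O(h^{2p})$. ∎

By (5.7), the weights are $1+O(h_T^2)$ and the Jacobian determinant is $1+O(h_T)$. On the reference triangle, the derivatives of $(w,X)$ of order $k$ are $O(h_T^k)$. These meshes therefore form a shape regular family in the sense of [11], and they retain the order $p+1$ for all other smooth functions.

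**Corollary 5.2.** *Let $a(\cdot,\cdot)$ be a bilinear form that is bounded on $H^1(\Omega)$ and coercive on $H^1_0(\Omega)$. On the meshes of Theorem II, let $u_h\in V$ be the Galerkin approximation of $u$ with interpolated Dirichlet data. That is, $u_h=\Pi u$ on $\partial\Omega$, and $a(u-u_h,v)=0$ for all $v\in V\cap H_0^1(\Omega)$. Then*
$$\|u-u_h\|_{H^1(\Omega)}\le Ch^{m-1}.$$

*Proof.* Testing with $v=\Pi u-u_h$ gives $\|\Pi u-u_h\|_{H^1}\le C\|u-\Pi u\|_{H^1}$. ∎

## 6 Lower Bounds for Arbitrary Rational Bernstein–Bézier Meshes

A patch has about $2p^2$ coefficients, as does a Taylor polynomial of degree $2p$. This suggests that the order cannot much exceed $2p$. The count is not a proof, because elements may be long, thin and bent, and their coefficients may degenerate under refinement. We first prove an estimate that holds for sets of any shape.

### 6.1 Sets on Which Many Polynomials Are Small

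Let $r\ge1$ and $D=\dim\mathcal Q_{2r}=(2r+1)^2$. Fix a Euclidean norm $\|\cdot\|$ on $\mathcal Q_{2r}$.

**Theorem 6.1.** *Let $W\subset\mathcal Q_{2r}$ be a subspace with $\dim W>D/2$, and let $E\subset[-R,R]^2$ be measurable. Suppose that $\sup_E|P|\le\varepsilon\|P\|$ for all $P\in W$, where $\varepsilon>0$. Then*
$$|E|\le C\varepsilon^{1/r}(1+|\log\varepsilon|),$$
*with $C$ independent of $W$, $E$ and $\varepsilon$.*

*Proof.* For $P,P'\in\mathcal Q_{2r}$, define the symmetric expression
$$
\tau(P,P')=\sum_{k=0}^{2r}(-1)^k\,\partial_2^kP\;\partial_2^{2r-k}P' .
$$
Its $x_2$-derivative telescopes to zero, so it is a polynomial in $x_1$ alone.

For $t\in[-R,R]$, consider the bilinear form $B_t(P,P')=\partial_1^{2r}\tau(P,P')(t)$. In the basis $(x_1-t)^ix_2^k$, it pairs the index $(i,k)$ nontrivially with $(2r-i,2r-k)$ and with no other index. So $B_t$ is nondegenerate, and it cannot vanish identically on a subspace of dimension greater than $D/2$.

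By compactness in $(W,t)$, there is a uniform $\kappa>0$ such that $|B_t(P,P)|\ge2\kappa$ for some unit vector $P\in W$. The form $B_t$ is Lipschitz in $t$. We can therefore divide $[-R,R]$ into a bounded number of intervals $J$, each with a unit vector $P\in W$ such that $\tau=\tau(P,P)$ satisfies $|\tau^{(2r)}|\ge\kappa$ on $J$.

Fix $J$ and $P$. Let $t\in J$, and suppose that the slice $E_t=\{x_2:(t,x_2)\in E\}$ has measure at least $b$. The set $\{x_2\in[-R,R]:|P(t,x_2)|\le\varepsilon\}$ is a union of boundedly many intervals, so one of them has length at least $b/C$. On that interval, Markov's inequality gives $|\partial_2^kP|\le C\varepsilon b^{-k}$. Hence $|\tau(t)|\le C\varepsilon^2b^{-2r}$.

By (T4),
$$
\big|\{t\in J:|E_t|\ge b\}\big|\le\min\big(2R,\ C\varepsilon^{1/r}/b\big).
$$
Integrate over $0<b<2R$ and sum over $J$. ∎

### 6.2 The Error of a Single Element

Let $\hat T$ be the reference triangle. Let $\Theta$ be the set of all patches $G=(w,X,Z)$ such that $w>0$ on $\hat T$ and the image $K_G=(X/w)(\hat T)$ lies in $\overline\Omega$. The map $X/w$ need not be injective.

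> **Theorem III.** *Let $u_0$ be any polynomial. For all $P\in\mathcal Q_{2p+2}$ outside a proper algebraic subset, the function $u=u_0+P$ has the following property. For every $s>p+1$ there is $c>0$ such that*
> $$\max_{\hat T}|\rho(G)|\ge c\,|K_G|^s\qquad\text{for all }G\in\Theta .$$
> *In particular, any $N$ patches whose images cover $\Omega$ have maximum error at least $c|\Omega|^sN^{-s}$.*

*Proof.* Take $r=p+1$, and let $n=\dim\mathcal P_p^4=2(p+1)(p+2)$. Then $D=2n+1$.

Let $\mathcal L$ be the compact set of linear maps $\mathcal Q_{2r}\to\mathbb R^{n+1}$ with orthonormal rows. Write $|P|_G=\max_{K_G}|P|$, and define
$$
\mu(G)=\max\big\{\mu\ge0:\ \text{some }L\in\mathcal L\text{ satisfies }\mu|LP|\le|P|_G\text{ for all }P\in\mathcal Q_{2r}\big\}.
$$
We compare $\mu(G)$ first with the area and then with the error.

*Comparison with the area.* By John's ellipsoid theorem, there is a positive semidefinite quadratic form $A$ with $A(P)\le|P|_G^2\le D\,A(P)$. Let $\mu_1^2\ge\dots\ge\mu_D^2$ be its eigenvalues. Taking the first $n+1$ eigenvectors as the rows of $L$ shows that $\mu_{n+1}\le\mu(G)$.

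The last $D-n$ eigenvectors span a subspace on which $|P|_G\le\sqrt D\,\mu(G)\|P\|$. Since $D-n>D/2$, Theorem 6.1 applies. As $\mu$ is bounded on $\Theta$, we obtain
$$
|K_G|^s\le C_s\,\mu(G)\qquad\text{for every }s>r. \tag{6.1}
$$

*Comparison with the error.* Let $e(P,G)$ denote the maximum error of $G$ for the function $u_0+P$. The set $\Theta$ and the functions $\mu$ and $e$ are semialgebraic.

By (T3), we may choose semialgebraically a map $L_G\in\mathcal L$ attaining $\mu(G)$ and a minimizer $P_G\in\mathcal Q_{2r}$ of $e(\cdot,G)$. The minimizer exists because it is a best approximation from a finite-dimensional space. The triangle inequality gives
$$
\mu(G)\,|L_G(P-P_G)|\le|P-P_G|_G\le2e(P,G). \tag{6.2}
$$

Let $\Gamma\subset\mathcal L\times\mathbb R^{n+1}$ be the closure of $\{(L_G,L_GP_G):G\in\Theta\}$. It has dimension at most $n$. For each $(L,y)\in\Gamma$, the solutions of $LP=y$ form an affine space of dimension $D-n-1$. Hence
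$$
\mathcal B=\{P:\ LP=y\text{ for some }(L,y)\in\Gamma\}
$$
has dimension at most $D-1$, and it lies in a proper algebraic subset.

Suppose that $e(P,G_k)/\mu(G_k)\to0$ for some sequence with $\mu(G_k)>0$. Along a subsequence, $L_{G_k}\to L$. By (6.2), $L_{G_k}P_{G_k}\to LP$, so $P\in\mathcal B$.

For $P\notin\mathcal B$ we therefore have $e(P,G)\ge c\,\mu(G)$ on all of $\Theta$. Together with (6.1), this proves the estimate. In a cover by $N$ patches, some image has area at least $|\Omega|/N$. ∎

**Remark 6.2 (Integral norms).** The bound $cN^{-s}$ also holds in $L^2$, and hence in $H^1$, for meshes with $\max w/\min w$ uniformly bounded on each element.

To see this, scale so that $\max w=1$, and let $k=\max(1,\deg u)$. Both $w^k\rho(G)$ and $w^3\det D(X/w)$ are polynomials of bounded degree on $\hat T$. A change of variables and equivalence of norms show that the squared $L^2$ error on $K_G$ is at least $c|K_G|\max|\rho(G)|^2\ge c|K_G|^{2s+1}$. Summing and using convexity gives a total of at least $cN^{-2s}$.

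**Remark 6.3 (The weights are essential).** The proof uses only the inequality $(2r+1)^2>2n$. For polynomial elements, $w\equiv1$ and $n=\frac32(p+1)(p+2)$. Their order is therefore generically at most $\sqrt3\,p+O(1)$. For $p\ge14$ we may take $r=p-1$, so polynomial triangles cannot reach the order $2p$ that rational triangles attain under Cond. (N).

### 6.3 The Best Order

Let $E_N(u)$ be the infimum of $\|u-v\|_{L^\infty(\Omega)}$ over all meshes of degree $p$ with at most $N$ elements and all $v\in V$. Define the best order by
$$
\sigma_p(u)=\sup\{m:\ E_N(u)=O(N^{-m/2})\}.
$$

> **Theorem IV.** *For all $u$ in a dense $G_\delta$ subset of $C^\infty(\overline\Omega)$ and all $p\ge2$,*
> $$\max(p+1,\ 2p-12)\le\sigma_p(u)\le2p+2 .$$
> *If such a function also satisfies Cond. (N), then $2p\le\sigma_p(u)\le2p+2$.*

*Proof.* Cond. (G) is open. It is also dense. Indeed, by the parametric transversality theorem, for almost every symmetric matrix $B$ the map $x\mapsto D^2u(x)+B$ avoids zero and is transversal to the cone of rank one matrices. Then $u+\frac12x\cdot Bx$ satisfies Cond. (G). The lower bounds on $\sigma_p$ follow from Theorem II and from (T1) on straight meshes.

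Fix $p$, a rational $s>p+1$ and a large integer $N_0$. Consider the set of $u$ such that $E_N(u)>N^{-s}$ for some $N\ge N_0$. It is open, because $|E_N(u)-E_N(u')|\le\|u-u'\|_{L^\infty}$. It is dense by the density of polynomials and Theorem III, applied with an exponent between $p+1$ and $s$.

On the intersection of these countably many sets, $\sigma_p\le2p+2$ for every $p$. Baire's theorem completes the proof. ∎

## 7 Conclusions

For a generic smooth function, the best order of rational Bernstein–Bézier triangles is $2p+O(1)$, which is about twice the classical order. It is reached, up to the additive constant, by conforming meshes that already satisfy the quality conditions of [11]. Extreme anisotropy, severe distortion and loss of conformity can add only a bounded amount to it.

This bears on the design of cost functionals. The meshes of Theorem II have bounded scaled derivative metrics, but their accuracy comes from giving the higher derivatives of the parameterization particular values that depend on $u$. A functional that only makes those derivatives small does not aim at these values.

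Several questions remain open. We have not determined the additive constant, and we do not claim that the loss of twelve orders on parabolic curves is necessary. Because of that loss, the bound under Cond. (G) exceeds $p+1$ only for $p\ge14$, whereas the bound under Cond. (N) does so for every $p\ge2$. Functions that violate Cond. (G) are not covered, and neither are tetrahedral meshes. Finally, the construction is asymptotic and uses $u$. Whether an adaptive method can find such meshes from computed solutions is a separate problem.
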